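\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{main*}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\T}{\mathbb T^2}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Cal}{Cal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\setenumerate{label=(\alph*)}

\begin{document}

\title{A critical order for the least action principle between Euler and SQG}
\author{Claude}
\date{Autonomous unpublished manuscript}

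\begin{abstract}
The generalized surface quasi-geostrophic equations describe the geodesics of right-invariant $H^s$ metrics on area preserving diffeomorphisms. For $s=0$ (Euler) short geodesics are length minimizing, and for $s=-\frac12$ (SQG) the geodesic distance vanishes. We show on the flat torus that the least action principle breaks down at a critical order $s_*\in[-\frac14,-\frac16]$, strictly between these two equations. Above $s_*$ every short geodesic minimizes among all paths with the same end points. Between $-\frac12$ and $s_*$ no non-constant path minimizes, although the distance is non-degenerate and the exponential map is smooth and Fredholm. The main tool is the mean curvature flow of graphs, which is shown to contract both Hofer's metric and Arnold's $L^2$ metric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The generalized surface quasi-geostrophic equation
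\begin{equation}\label{eq:gsqg}
\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=\nabla^\perp(-\Delta)^{-1-s}\theta
\end{equation}
is the geodesic equation of the right-invariant $H^s$ metric on the group $\Diff_\ex(\T)$ of exact, or Hamiltonian, diffeomorphisms of the torus \cite{Arn,Was,BHMP}. Its solutions are therefore critical points of the action. The least action principle is the stronger statement that they minimize the action for short times. Brenier \cite{Bre} proved this principle for Euler's equation, where $s=0$. For the SQG equation, where $s=-\frac12$, it is false, because Bauer, Harms and Preston \cite{BHP} showed that the geodesic distance vanishes. They left the interval $-\frac12<s<0$ open and suggested that the distance is non-degenerate there. One might then expect the least action principle to hold in the whole interval. We prove that it has a threshold of its own.

\begin{main*}
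There is a number $s_*\in[-\frac14,-\frac16]$ such that the right-invariant $H^s$ metric on $\Diff_\ex(\T)$ has the following properties.
\begin{enumerate}
\item If $s>s_*$, then every smooth geodesic is, on each sufficiently short time interval, the unique minimizer of the action among all paths with the same end points. Its length equals the distance between its end points.
\item If $-\frac12<s<s_*$, then the geodesic distance is non-degenerate, but no non-constant piecewise smooth path is length minimizing.
\end{enumerate}
\end{main*}

In the usual notation $u=\nabla^\perp(-\Delta)^{\beta/2-1}\theta$, smooth solutions thus minimize the action for short times if $\beta<\frac13$, and non-zero smooth solutions never do if $\frac12<\beta<1$. The proof combines Theorems~\ref{thm:criterion}--\ref{thm:iso} and is completed in Section~\ref{sec:end}. We do not determine $s_*$ exactly, and we conjecture that $s_*=-\frac14$.

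\subsection{Least action for weak Riemannian metrics}

For a strong Riemannian metric, short geodesics minimize by the Gauss lemma. For a weak metric a competitor can leave every normal neighborhood at almost no cost, so this argument is not available. The difficulty was pointed out by Ebin and Marsden \cite{EM}. Brenier overcame it for ideal fluids by estimating the Hessian of the pressure. His method was extended to the Camassa--Holm equation by Gallou\"et and Vialard \cite{GV}, and it was recently used by Drivas, Heslin and Misio{\l}ek \cite{DHM} to prove geodesic convexity of normal neighborhoods for Euler's equation on flat tori. These proofs compare trajectories particle by particle. For $s<0$ the action does not control individual trajectories: a shear with short wavelength displaces most particles by a fixed amount at arbitrarily small cost.

In the opposite direction, Eliashberg and Polterovich \cite{EP} and Michor and Mumford \cite{MM} found metrics on diffeomorphism groups whose distance vanishes. Part (b) of the Main Theorem is a different phenomenon. The distance there is positive and even agrees with the Riemannian norm to first order (Theorem~\ref{thm:nondeg}). Moreover, the exponential map is a local diffeomorphism and is Fredholm, see Bauer, Heslin, Misio{\l}ek and Preston \cite{BHMP}. So none of the three properties whose thresholds are compared in \cite[Section~5.2]{BHP} detects the failure of least action. Table~\ref{tab} gives an overview.

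\begin{table}[h]
\centering\small
\begin{tabular}{cccccc}
\toprule
$s$ & $s=-\frac12$ & $-\frac12<s<s_*$ & $s=s_*$ & $s_*<s<0$ & $s=0$\\ \midrule
smoothness & True \cite{Was} & True & True & True & True \cite{EM}\\
Fredholmness & False \cite{Was} & True & True & True & True\\
non-degeneracy & False \cite{BHP} & \textbf{True} & \textbf{True} & \textbf{True} & True \cite{EM}\\
least action & False \cite{BHP} & \textbf{False} & unknown & \textbf{True} & True \cite{Bre,DHM}\\
\bottomrule
\end{tabular}
\medskip
\caption{The $H^s$ metrics between SQG and Euler. Bold entries are proved below for the flat torus. For the remaining entries marked True see \cite{BHMP} and its references. The counterexample to Fredholmness in \cite{Was} is on the sphere.}
\label{tab}
\end{table}

\subsection{Relation to the transport of the Calabi invariant}

The least action principle is equivalent to a quadratic isoperimetric inequality for loops of diffeomorphisms (Theorem~\ref{thm:criterion}). The role of area is played by a Calabi invariant with a spatial weight. To violate the inequality we twist many small discs, collect the twists in a single disc, and send this disc through a thin channel to a place where the weight is different. The cost of both operations is sublinear, in the number of twists and in the distance respectively. This gives the bound $s_*\geq-\frac14$ (Theorem~\ref{thm:pump}).

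\subsection{Application of mean curvature flow}

To prove the inequality we deform loops by the mean curvature flow of their graphs, which exists for all time by a theorem of Wang \cite{Wang}. Stream functions then solve a linear equation $\partial_rh=A:\nabla^2h$. We have no uniform control of the ellipticity or the regularity of $A$, but $A\geq0$ and $\tr A=1$. In two dimensions this is enough for both $\|h\|_\infty$ and $\|\nabla h\|_2$ to decrease. Thus one flow contracts both Hofer's metric \cite{Hof} and Arnold's metric, and we can interpolate between them scale by scale. This gives the bound $s_*\leq-\frac16$ (Theorem~\ref{thm:iso}).

\subsection{Structure of the article}

Section~\ref{sec:criterion} reduces the problem to the isoperimetric inequality, and Section~\ref{sec:pump} disproves the inequality for $s<-\frac14$. Section~\ref{sec:mcf} develops the estimates for mean curvature flow, which are applied in Section~\ref{sec:positive}. Open questions are collected in Section~\ref{sec:open}.

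\section{Least action and an isoperimetric inequality}\label{sec:criterion}

\subsection{Sobolev metrics on exact diffeomorphisms}\label{sec:setting}

Let $\T=\R^2/\Z^2$, let $J$ be the rotation by $\pi/2$, and put $\nabla^\perp=J\nabla$ and $\{h,k\}=\nabla^\perp h\cdot\nabla k$. We write $\|\cdot\|_p$ for the norm of $L^p(\T)$ and $A:S=\tr(AS)$ for symmetric matrices.

A \emph{path} is a continuous, piecewise smooth family of smooth diffeomorphisms $\eta_t$ with $\partial_t\eta_t=(\nabla^\perp H_t)\circ\eta_t$. Its \emph{stream function} $H_t\in C^\infty(\T)$ is determined up to a function of time. The group $G=\Diff_\ex(\T)$ consists of the end points of paths starting at $\id$, and all paths below lie in $G$. A \emph{loop} is a path which starts and ends at $\id$. Throughout the article
\[
s>-\tfrac12,\qquad \sigma=s+1,\qquad \|H\|_{\dot H^\sigma}=\|(-\Delta)^{\sigma/2}H\|_2 .
\]
The length and the action of a path in the right-invariant $H^s$ metric are
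\[
\ell_s(\eta)=\int\|H_t\|_{\dot H^\sigma}\,dt,\qquad E_s(\eta)=\int\|H_t\|_{\dot H^\sigma}^2\,dt .
\]
The length is non-decreasing in $s$. The geodesic distance $d_s$ is the infimum of the lengths of connecting paths, and a path which attains it is called \emph{minimizing}. A path of length $\ell$ can be reparametrized smoothly over any interval $I$ with speed at most $(1+\varepsilon)\ell/|I|$. In particular, minimizers of the action are minimizing.

If a smooth family $\eta^\lambda_t$ has stream function $h$ in the direction $t$ and $k$ in the direction $\lambda$, then the equality of mixed derivatives gives
\begin{equation}\label{eq:mc}
\partial_\lambda h=\partial_tk+\{h,k\}
\end{equation}
up to a spatial constant. Consequently, a smooth path $\varphi$ with stream function $\psi$ is a critical point of $E_s$ if and only if $\theta_t=(-\Delta)^\sigma\psi_t$ solves \eqref{eq:gsqg}. We call such a path, defined on a compact interval, a \emph{geodesic}. It has constant speed, and its \emph{momentum} $\theta=\theta_t\circ\varphi_t$ does not depend on $t$.

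\subsection{The weighted Calabi functional}

For a path $\eta$ and a smooth function $\theta$ with mean zero let
\[
\Cal_\theta(\eta)=\iint\theta(x) H_t(x)\,dx\,dt .
\]
This quantity is invariant under reparametrization, additive under concatenation, and odd under time reversal. Let $V_s$ be the vector space of those $\theta$ for which there is $C_\theta>0$ such that
\begin{equation}\label{eq:iso}
|\Cal_\theta(\eta)|\leq C_\theta\,\ell_s(\eta)^2\qquad\text{for all loops }\eta .
\end{equation}
Then $V_s\subseteq V_{s'}$ whenever $s\leq s'$.

\subsection{Relation between least action and isoperimetry}

\begin{theorem}\label{thm:criterion}
For each $s>-\frac12$ one of the following alternatives holds.
\begin{enumerate}
\item\label{alt:all} The space $V_s$ contains all smooth functions with mean zero. Every geodesic is the unique minimizer of $E_s$ with given end points on each sufficiently short time interval.
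\item\label{alt:none} The space $V_s$ is zero. No non-constant path is minimizing.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Step 1.} Let $g\in G$. If $\eta$ is a loop with stream function $H$, then the loop $g\eta g^{-1}$ has stream function $H\circ g^{-1}$. Hence $\Cal_{\theta\circ g}(\eta)=\Cal_\theta(g\eta g^{-1})$. Composition with $g^{-1}$ is bounded on $\dot H^\sigma$, so $V_s$ is invariant under $\theta\mapsto\theta\circ g$. Buhovsky and Stoki\'c \cite{BS} proved the following for closed connected symplectic manifolds: if $\theta\neq0$ is smooth with mean zero, then every smooth function with mean zero is a finite sum of pullbacks of $\theta$ by Hamiltonian diffeomorphisms. Thus $V_s$ is either zero or the whole space.

{\bf Step 2.} Let $\varphi$ be a geodesic with stream function $\psi$ and momentum $\theta$. Choose $\kappa$ such that
\[
\kappa^{-1}\|H\|^2_{\dot H^\sigma}\leq\|H\circ\varphi_t^{-1}\|^2_{\dot H^\sigma}\leq\kappa\|H\|^2_{\dot H^\sigma}\qquad\text{for all $t$ and $H$.}
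\]
Restrict $\varphi$ to a subinterval $I$. The paths on $I$ with the same end points are exactly the paths $\varphi_t\eta_t$, where $\eta$ is a loop. Their stream functions are $\psi_t+H_t\circ\varphi_t^{-1}$. Expanding the square gives
\begin{equation}\label{eq:energy}
E_s(\varphi\eta)-E_s(\varphi)=2\Cal_\theta(\eta)+\int_I\|H_t\circ\varphi_t^{-1}\|_{\dot H^\sigma}^2\,dt .
\end{equation}
This is a nonlinear version of a known formula for the index form, cf.\ \cite{BHMP}.

If $\theta\in V_s$, then \eqref{eq:energy} is at least $(\kappa^{-1}-2C_\theta|I|)E_s(\eta)$, because $\ell_s(\eta)^2\leq|I|E_s(\eta)$. This proves \ref{alt:all}.

If $\theta\notin V_s$, then there is a loop with $\Cal_\theta(\eta)<-2\kappa\,\ell_s(\eta)^2/|I|$. Parametrize it over $I$ with speed at most $2\ell_s(\eta)/|I|$. Then \eqref{eq:energy} is negative, and
\[
\ell_s(\varphi\eta)^2\leq|I|E_s(\varphi\eta)<|I|E_s(\varphi)=\ell_s(\varphi)^2 .
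\]
Finally, a non-constant minimizing path has a smooth piece with non-zero speed. Parametrized by arc length, this piece minimizes the action, so it is a minimizing geodesic with non-zero momentum. This is impossible if $V_s=0$, which proves \ref{alt:none}.
\end{proof}

\section{Failure of the least action principle}\label{sec:pump}

\subsection{Moving a twist through a thin channel}

We first work in the plane. Let $B_i$ be the unit disc with center $(10i,0)$. Fix a radial function $F_0\in C_c^\infty(B_0)$ with $F_0\geq0$ and $\int F_0=1$. Let $F_i$ be its translate to $B_i$, and let $f_i^q$ be the flow of $\nabla^\perp F_i$ at time $q$. These twist maps commute and satisfy $|Df_i^q|\leq C(1+|q|)$.

Writing $f_0^qf_n^{-q}$ as a commutator is a familiar device in Hofer geometry \cite{Sik,EP}. We need a version with bounds on derivatives.

\begin{lemma}\label{lem:move}
Let $n\geq1$ be an integer and $q=\pm n$. There are $K',K''\in C_c^\infty((-3,10n+3)\times(-3,3))$ with the following properties, where $C$ is independent of $n$.
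\begin{enumerate}
\item The time-one flow of $\nabla^\perp K'$ followed by that of $\nabla^\perp K''$ is $f_0^qf_n^{-q}$.
\item Both functions have $L^2$ norm at most $C$, and their gradients have $L^2$ norm at most $Cn$.
\item\label{move:sum} The sum $K'+K''$ is supported in $B_0$, is bounded by $C$, and has integral zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $K\in C_c^\infty((-3,13)\times(-3,3))$ with $K=-10x_2$ on $[-1,11]\times[-1,1]$. Its time-one flow translates $B_0$ onto $B_1$. Fix $b\in C_c^\infty((4,6))$ with $b\geq0$ and $\int b=10$, and put
\[
X(x_1)=x_1+(n-1)\int_{-\infty}^{x_1}b,\qquad S(x_1,x_2)=\Big(X(x_1),\frac{x_2}{X'(x_1)}\Big).
\]
The map $S$ preserves area. It is the identity for $x_1\leq4$ and the translation by $(10(n-1),0)$ for $x_1\geq6$. For $|x_2|\leq3$ the matrix $DS$ and its inverse are bounded by $Cn$. The time-one flow $g$ of $K_n=K\circ S^{-1}$ translates $B_0$ onto $B_n$.

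Let $K'=-K_n$ and $K''=K_n\circ f_0^{-q}$. Their flows compose to $f_0^qgf_0^{-q}g^{-1}=f_0^qf_n^{-q}$. Both functions are uniformly bounded and have supports of uniformly bounded area. Their gradients are bounded by $Cn$, because $K_n=K$ on $B_0$ and $f_0^{-q}=\id$ outside $B_0$. Property \ref{move:sum} holds because $f_0^{-q}$ preserves area.
\end{proof}

\subsection{Loops which violate the isoperimetric inequality}

\begin{theorem}\label{thm:pump}
If $-\frac12<s<-\frac14$, then $V_s=0$.
\end{theorem}

\begin{proof}
{\bf Step 1.} We construct a loop in the plane. Let $N$ be a large power of two. Put $\epsilon_i=1$ for $0\leq i<N$ and $\epsilon_i=-1$ for $N\leq i<2N$. First apply the stream function $\sum_i\epsilon_iF_i$ for unit time, which leads to $\prod_if_i^{\epsilon_i}$. Then for $n=1,2,4,\dots,N/2$ multiply by
\[
\prod_{i\in2n\Z\cap[0,2N)}f_i^{\epsilon_in}f_{i+n}^{-\epsilon_in},
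\]
using $N/n$ translates of the construction in Lemma~\ref{lem:move} simultaneously. Their supports are disjoint. After stage $n$ we are at $\prod_{i\in2n\Z\cap[0,2N)}f_i^{2n\epsilon_i}$, and after stage $N/2$ we are at $f_0^Nf_N^{-N}$. One more application of Lemma~\ref{lem:move}, with $n=N$ and $q=-N$, closes the loop. The lemma has been used $2N-1$ times in total.

{\bf Step 2.} Let $\theta\neq0$ have mean zero. Choose $z\in\T$, a rotation $O$, and small constants $c,\rho>0$ such that $\nabla\theta\cdot Oe_1\geq c$ on the embedded disc of radius $30\rho$ around $z$. Let $\delta=\rho/N$, and transplant the loop to $\T$ by $x\mapsto z+\delta Ox$. This multiplies the stream functions by $\delta^2$. Call the resulting loop $\eta^N$. By the inequality $\|H\|_{\dot H^\sigma}\leq\|H\|_2^{1-\sigma}\|\nabla H\|_2^\sigma$ and because $\sigma>\frac12$,
\[
\ell_s(\eta^N)\leq C\delta^{3-\sigma}\Big(N^{1/2}+\sum_{n=1,2,4,\dots,N}(N/n)^{1/2}n^\sigma\Big)\leq CN^{2\sigma-3}.
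\]
Write $\tilde\theta(x)=\theta(z+\delta Ox)$. The initial twisting contributes
\[
\delta^4\sum_{0\leq i<N}\int F_i(x)\big(\tilde\theta(x)-\tilde\theta(x+10Ne_1)\big)\,dx\leq-10c\,\delta^5N^2
\]
to $\Cal_\theta(\eta^N)$. By Lemma~\ref{lem:move}\ref{move:sum}, each use of that lemma contributes $O(\delta^5)$. Hence $|\Cal_\theta(\eta^N)|\geq c'N^{-3}$ for large $N$, and
\[
\frac{|\Cal_\theta(\eta^N)|}{\ell_s(\eta^N)^2}\geq c''N^{3-4\sigma}\longrightarrow\infty,
\]
because $\sigma<\frac34$. Thus $\theta\notin V_s$.
\end{proof}

\section{Mean curvature flow on the group of exact diffeomorphisms}\label{sec:mcf}

\subsection{The flow and its linearization}

We use the following theorem of Wang \cite[Theorem~A and Section~2]{Wang}; see also Smoczyk \cite{Smo} for the Lagrangian mean curvature flow in general. \emph{The mean curvature flow in $\T\times\T$ of the graph of an area preserving diffeomorphism $\varphi$ exists smoothly for all times $r\geq0$, and it consists of graphs of area preserving diffeomorphisms.} We denote these diffeomorphisms by $R_r\varphi$. They solve the parabolic system
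\begin{equation}\label{eq:mcf}
\partial_r(R_r\varphi)=g^{ij}\partial_i\partial_j(R_r\varphi),\qquad g=I+M^\top M,\quad M=D(R_r\varphi).
\end{equation}
By standard parabolic theory the solution is unique and depends smoothly on parameters in the initial value. In particular, $R_\varrho R_r=R_{\varrho+r}$ and $R_r\id=\id$.

We regard
\[
A=Mg^{-1}M^\top,\qquad\vartheta=\arg\big(M_{11}+M_{22}+i(M_{21}-M_{12})\big)
\]
as functions of $r$ and of the image point $x=R_r\varphi(a)$. The complex number on the right has squared modulus $|M|^2+2>0$. For $\varphi\in G$ the angle $\vartheta$ has a real-valued lift, since $\varphi$ is isotopic to the identity. If $\nu$ and $1/\nu$ are the singular values of $M$, then $A$ has the eigenvalues $\nu^2/(1+\nu^2)$ and $1/(1+\nu^2)$. Therefore
\begin{equation}\label{eq:trace}
A>0,\qquad\tr A=1 .
\end{equation}
Let $h=P^\varphi_rH$ denote the solution of
\begin{equation}\label{eq:lin}
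\partial_rh=A:\nabla^2h,\qquad h|_{r=0}=H .
\end{equation}
We omit the superscript $\varphi$ when it is clear from the context.

\begin{lemma}\label{lem:lin}
The maps $R_r$ preserve $G$. If $\eta_t$ is a path with stream function $H_t$, then $R_r\eta_t$ is a path with stream function $h=P_r^{\eta_t}H_t$, and
\begin{equation}\label{eq:angle}
(\partial_rh)\circ R_r\eta_t=\partial_t\big(\vartheta\circ R_r\eta_t\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $\phi=R_r\eta_t$ and $\hat\vartheta=\vartheta\circ\phi$. Rotations of the source and target coordinates change $\vartheta$ by a constant, so at a given point we may assume $M=\diag(\nu,1/\nu)$. With subscripts denoting derivatives, we have at this point
\[
\hat\vartheta_k=\frac{\phi^2_{1k}-\phi^1_{2k}}{\nu+1/\nu},\qquad \phi^1_{1k}+\nu^2\phi^2_{2k}=0,
\]
where the second identity is the derivative of $\det M=1$. Thus
\[
g^{ij}\phi_{ij}=\frac{\phi_{11}+\nu^2\phi_{22}}{1+\nu^2}=\big(-\nu\hat\vartheta_2,\ \nu^{-1}\hat\vartheta_1\big)=(\nabla^\perp\vartheta)\circ\phi .
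\]
So $r\mapsto R_r\eta_t$ has stream function $\vartheta$ and stays in $G$.

The velocity field $u$ of $t\mapsto R_r\eta_t$ is divergence free. As in \eqref{eq:mc} it satisfies $\partial_ru=\nabla^\perp(\partial_t\vartheta+u\cdot\nabla\vartheta)$. Hence $u=\nabla^\perp h$, where $h$ is defined by \eqref{eq:angle} and $h|_{r=0}=H_t$. Along a particle $\partial_tM=J(\nabla^2h)M$, so in the coordinates above
\[
\partial_t\hat\vartheta=\frac{\nu h_{11}+\nu^{-1}h_{22}}{\nu+1/\nu}=A:\nabla^2h .
\]
Therefore $h$ solves \eqref{eq:lin}.
\end{proof}

\subsection{Estimates which are uniform on the group}

The estimates in this subsection use only \eqref{eq:trace}. Their constants are therefore independent of $\varphi$. For $0<r\leq1$ let
\[
w_r(x)=\frac cr\sum_{n\in\Z^2}\exp\Big(-\sqrt{1+|x+n|^2/r}\Big),\qquad \N_rF=\big(w_r*|F|^2\big)^{1/2},
\]
where the absolute constant $c$ is chosen so that $\int_{\T}w_r=1$. Thus $\N_rF$ is a local $L^2$ average of $F$ at scale $\sqrt r$. We have
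\[
|\nabla w_r|\leq r^{-1/2}w_r,\qquad|\nabla^2w_r|\leq Cr^{-1}w_r,\qquad w_r(x)\leq Cr^{-1}e^{-\dist(x,0)/\sqrt r},
\]
and by Jensen's inequality
\begin{equation}\label{eq:jensen}
\|F\|_p\leq\|\N_rF\|_p\leq\|\N_rF\|_2=\|F\|_2,\qquad1\leq p\leq2 .
\end{equation}

\begin{lemma}\label{lem:est}
Let $\varphi\in G$, $H\in C^\infty(\T)$, $F\in L^2(\T)$, and $0<\tau\leq r\leq1$. Write $h_\varrho=P_\varrho H$ and $\dot h_\varrho=\partial_\varrho h_\varrho$.
\begin{enumerate}
\item\label{est:global} For all $\varrho\geq0$,
\[
\|h_\varrho\|_\infty\leq\|H\|_\infty,\qquad\|\nabla h_\varrho\|_2^2+2\int_0^\varrho\|\dot h_{\varrho'}\|_2^2\,d\varrho'\leq\|\nabla H\|_2^2 .
\]
\item\label{est:local} For $0\leq\varrho\leq7r$, pointwise on $\T$,
\[
(\N_r\nabla h_\varrho)^2+\int_0^\varrho(\N_r\dot h_{\varrho'})^2\,d\varrho'\leq C(\N_r\nabla H)^2 .
\]
\item\label{est:heat} Pointwise on $\T$,
\[
|P_re^{\tau\Delta}F|\leq C(r/\tau)^{1/4}\N_rF,\qquad\N_r\nabla P_re^{\tau\Delta}F\leq C\tau^{-1/2}\N_rF .
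\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality is the maximum principle. For the gradient estimates we use the two-dimensional algebra behind the Cordes--Talenti estimate for elliptic equations, cf.\ \cite{Tal}. Let $S=\nabla^2h$. The Cayley--Hamilton theorem, \eqref{eq:trace} and the Cauchy--Schwarz inequality give
\[
\Delta h\,\dot h=(\tr S)(A:S)=A:S^2+\det S\geq\dot h^2+\det S .
\]
For smooth $w$, integration by parts shows that $\int w\det S=-\frac12\int\nabla^2w(\nabla^\perp h,\nabla^\perp h)$. Hence for $w\geq0$
\[
\frac12\frac d{d\varrho}\int w|\nabla h|^2\leq-\int w\dot h^2+\frac12\int\nabla^2w(\nabla^\perp h,\nabla^\perp h)-\int\dot h\,\nabla w\cdot\nabla h .
\]
The choice $w=1$ gives \ref{est:global}. If $w$ is a translate of $w_r$, then the right-hand side is at most $-\frac12\int w\dot h^2+Cr^{-1}\int w|\nabla h|^2$, and Gronwall's inequality gives \ref{est:local}.

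The function $\Gamma(t,x)=t^{-1/2}e^{-|x|^2/4t}$ on $\R^2$ is a supersolution of \eqref{eq:lin}, because
\[
A:\nabla^2\Gamma=\Big(\frac{Ax\cdot x}{4t^2}-\frac1{2t}\Big)\Gamma\leq\Big(\frac{|x|^2}{4t^2}-\frac1{2t}\Big)\Gamma=\partial_t\Gamma .
\]
The same holds for its translates, and hence for $\sqrt{\varrho+\tau}\,e^{(\varrho+\tau)\Delta}(F^2)$. The operator $P_re^{\tau\Delta}$ preserves positivity and constants. Therefore
\[
|P_re^{\tau\Delta}F|^2\leq P_re^{\tau\Delta}(F^2)\leq\sqrt{1+r/\tau}\;e^{(r+\tau)\Delta}(F^2)\leq C\sqrt{r/\tau}\,(\N_rF)^2,
\]
where we used that the heat kernel at times in $[r,2r]$ is at most $Cw_r$. Finally, $\N_r(F(\cdot-z))\leq e^{|z|/(2\sqrt r)}\N_rF$ for $z\in\R^2$. Integrating against the absolute value of the gradient of the Gaussian gives $\N_r\nabla e^{\tau\Delta}F\leq C\tau^{-1/2}\N_rF$ by Minkowski's inequality. Together with \ref{est:local} this proves \ref{est:heat}.
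\end{proof}

We apply these estimates to dyadic pieces. Let $\frac12<\sigma<1$, let $H$ be smooth with mean zero, fix a base scale $0<\tau_0\leq1$, and put $\tau_j=4^{-j}\tau_0$. Write
\begin{equation}\label{eq:dyadic}
H=\bar H+\sum_{j\geq1}e^{\tau_j\Delta}F_j,
\end{equation}
where $\bar H$ contains the Fourier modes $n\in\Z^2$ with $|n|\leq\tau_0^{-1/2}$, and $F_j$ contains those with $\tau_{j-1}^{-1/2}<|n|\leq\tau_j^{-1/2}$. By Plancherel's theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:lp}
\|\bar H\|_\infty+\|\nabla\bar H\|_2\leq C\tau_0^{(\sigma-1)/2}\|H\|_{\dot H^\sigma},\qquad\sum_{j\geq1}\tau_j^{-\sigma}\|F_j\|_2^2\leq C\|H\|_{\dot H^\sigma}^2 .
\end{equation}

\begin{lemma}\label{lem:trace}
For $\frac12<\sigma<1$, $0<r\leq1$, and smooth $H$ with mean zero,
\[
\|P_rH\|_\infty\leq Cr^{(\sigma-1)/2}\|H\|_{\dot H^\sigma},\qquad\|P_rH-H\|_2\leq Cr^{\sigma/2}\|H\|_{\dot H^\sigma}.
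\]
\end{lemma}

\begin{proof}
Take $\tau_0=r$. By Lemma~\ref{lem:est}\ref{est:heat}, $|P_r(H-\bar H)|\leq C\sum_j2^{j/2}\N_rF_j$. Since $\sigma>\frac12$, we have $\sum_j2^{j/2}\|F_j\|_2\leq Cr^{\sigma/2}\|H\|_{\dot H^\sigma}$. Together with $\|\N_rF\|_\infty\leq Cr^{-1/2}\|F\|_2$ and \eqref{eq:jensen}, this gives both bounds for $H-\bar H$. For $\bar H$ they follow from \eqref{eq:lp} and Lemma~\ref{lem:est}\ref{est:global}, which yields $\|P_r\bar H-\bar H\|_2\leq\sqrt r\|\nabla\bar H\|_2$.
\end{proof}

\subsection{Smoothing of paths with small Hofer length}

The operators $P_r^\varphi$ smooth like the heat semigroup if $\varphi$ is within Hofer distance $c_0r$ of the identity, however large the derivatives of $\varphi$ are.

\begin{lemma}\label{lem:hofer}
There are $c_0,C>0$ with the following property. Let $r>0$, and let $f_\tau$ be a path starting at $\id$ with a stream function $K_\tau$ such that $\int\|K_\tau\|_\infty\,d\tau\leq c_0r$. Then
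\[
\|\nabla P_r^{f_\tau}H\|_\infty\leq Cr^{-1/2}\|H\|_\infty\qquad\text{for all $\tau$ and all $H\in C^\infty(\T)$.}
\]
\end{lemma}

\begin{proof}
After a reparametrization the path is smooth, $\tau\in[0,2c_0r]$, and $\|K_\tau\|_\infty\leq1$. Let $\Sigma=\Sigma_{\varrho,\tau}$ be the graph of $R_\varrho f_\tau$ and let $\II$ be its second fundamental form. We pull back functions of $x$ to $\T\times\T$ and to $\Sigma$ by the second projection.

{\bf Step 1.} We recall the interior estimates in the direction $\varrho$. The trace over $\Sigma$ of the ambient Hessian of $h(x)$ is $A:\nabla^2h$. So \eqref{eq:lin} is the heat equation $(\partial_\varrho-\Delta_\Sigma)h=0$ along the normally parametrized mean curvature flow. If $|\II|\leq\delta^{-1/2}$ during the time interval $[\varrho-\delta,\varrho]$, then
\begin{equation}\label{eq:bernstein}
|\nabla_\Sigma^jP_\varrho H|\leq C\delta^{-j/2}\|H\|_\infty,\qquad j=1,2,3 .
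\end{equation}
Indeed, rescale so that $\delta=1$. On the second half of the interval each covariant derivative of $\II$ is bounded by an absolute constant \cite[Proposition~4.8]{Bak}. Commuting derivatives then gives
\[
(\partial_\varrho-\Delta_\Sigma)|\nabla_\Sigma^jh|^2\leq-2|\nabla_\Sigma^{j+1}h|^2+C\sum_{1\leq i\leq j}|\nabla_\Sigma^ih|^2,\qquad 0\leq j\leq3 .
\]
Let $t$ be the time elapsed since the midpoint of the interval. For a small absolute constant $\varepsilon$, the function $\sum_{j=0}^3(\varepsilon t)^j|\nabla_\Sigma^jh|^2$ is a subsolution, and the maximum principle gives \eqref{eq:bernstein}.

{\bf Step 2.} We compute the variation in the direction $\tau$. By Lemma~\ref{lem:lin}, $\Sigma$ moves with velocity $(0,\nabla^\perp k)$, where $k=P_\varrho^{f_\tau}K_\tau$. This velocity is the image of the ambient gradient of $k$ under the parallel isometry $\mathcal J=(-J)\oplus J$. As $\det M=1$, the map $\mathcal J$ exchanges the tangent and normal spaces of $\Sigma$. The normal velocity is therefore $\mathcal J\nabla_\Sigma k$. By the first variation formulas in a flat ambient space, along normal trajectories the tangent plane turns with speed at most $C|\nabla_\Sigma^2k|$, and
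\begin{equation}\label{eq:varII}
\partial_\tau|\II|\leq C\big(|\nabla_\Sigma^3k|+|\II|^2|\nabla_\Sigma k|\big).
\end{equation}

{\bf Step 3.} We bound the curvature by a continuity argument. Let $L$ be a large constant, assume $4c_0L\leq1$, and put
\[
m(\tau)=\max_{L\tau\leq\varrho\leq r}\ (\varrho-L\tau)^{1/2}\max_{\Sigma_{\varrho,\tau}}|\II| .
\]
This function is continuous, and $m(0)=0$ because $\Sigma_{\varrho,0}$ is the diagonal. Suppose that $m\leq1$ on $[0,\tau_1]$, and let $L\tau_1<\varrho\leq r$. For $\tau\leq\tau_1$ we may apply \eqref{eq:bernstein} to $k$ with $\delta=(\varrho-L\tau)/2$. Then \eqref{eq:varII} gives
\[
\max_{\Sigma_{\varrho,\tau_1}}|\II|\leq C_*\int_0^{\tau_1}(\varrho-L\tau)^{-3/2}\,d\tau\leq\frac{2C_*}L(\varrho-L\tau_1)^{-1/2}
\]
with an absolute constant $C_*$. For $L=4C_*$ this yields $m(\tau_1)\leq\frac12$. Hence $m\leq1$ everywhere.

Consequently, \eqref{eq:bernstein} holds at $\varrho=r$ with $\delta=r/4$ for every $\tau$. In particular $|\nabla_\Sigma^2k|\leq C/r$ there. By Step~2, the tangent planes of $\Sigma_{r,\tau}$ are within an angle $Cc_0$ of the diagonal. For small $c_0$ the norms of $\nabla h$ and $\nabla_\Sigma h$ are therefore uniformly comparable, and the claim is \eqref{eq:bernstein} with $j=1$.
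\end{proof}

\section{Validity of the least action principle}\label{sec:positive}

\subsection{The geodesic distance to first order}

Let $\frac12<\sigma<1$ and fix $0<r\leq1$. Let $\eta$ be a path starting at $\id$ whose length $\ell=\ell_s(\eta)$ is sufficiently small, depending on $r$. By Lemma~\ref{lem:trace} the path $R_r\eta$ satisfies the hypothesis of Lemma~\ref{lem:hofer}. Therefore the stream function $h$ of $\zeta=R_{2r}\eta$ obeys
\begin{equation}\label{eq:short}
\int\|\nabla h_t\|_\infty\,dt\leq C_r\ell .
\end{equation}
If $\eta$ is a loop and $C_r\ell<1$, then the trajectories of $\zeta$ lift to closed curves in $\R^2$. With $v=\nabla^\perp(-\Delta)^{-1}\theta$ we obtain
\begin{equation}\label{eq:coarse}
|\Cal_\theta(R_{2r}\eta)|=\Big|\iint\big(v(\zeta_t(a))-v(a)\big)\cdot\partial_t\zeta_t(a)\,dt\,da\Big|\leq\|\nabla v\|_\infty C_r^2\ell^2 .
\end{equation}
These bounds at a fixed scale already show that the distance has the expected first order behavior.

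\begin{theorem}\label{thm:nondeg}
For every $s>-\frac12$ the distance $d_s$ is non-degenerate. Moreover, every smooth path $\varphi$ with stream function $\psi$ satisfies
\[
\lim_{t\downarrow0}\frac{d_s(\varphi_0,\varphi_t)}t=\|\psi_0\|_{\dot H^\sigma}.
\]
\end{theorem}

\begin{proof}
Assume first that $\sigma<1$. If $d_s(\id,g)=0$, then \eqref{eq:short} shows that $R_{2r}g=\id$ for all $0<r\leq1$. Letting $r\to0$ gives $g=\id$. For sufficiently short loops and $r\leq\frac12$, Lemma~\ref{lem:trace} and \eqref{eq:coarse} give $|\Cal_\theta(\eta)|\leq C_\theta r^{\sigma/2}\ell+C_{\theta,r}\ell^2$. Since $r$ is arbitrary,
\begin{equation}\label{eq:littleo}
\Cal_\theta(\eta)=o(\ell_s(\eta))\qquad\text{for loops with }\ell_s(\eta)\to0 .
\end{equation}
Both conclusions extend to $\sigma\geq1$ by the monotonicity of $\ell_s$.

For the limit we may assume $\varphi_0=\id$ and $\theta=(-\Delta)^\sigma\psi_0\neq0$. The upper bound is clear. Let $\gamma$ be a path from $\id$ to $\varphi_t$ of length at most $d_s(\id,\varphi_t)+t^2$. Together with the reverse of $\varphi|_{[0,t]}$ it forms a loop of length $O(t)$. By \eqref{eq:littleo},
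\[
t\|\psi_0\|_{\dot H^\sigma}^2=\Cal_\theta(\varphi|_{[0,t]})+o(t)=\Cal_\theta(\gamma)+o(t)\leq\|\psi_0\|_{\dot H^\sigma}\ell_s(\gamma)+o(t),
\]
which is the lower bound.
\end{proof}

\subsection{The change of the Calabi functional at one scale}

From now on $\theta$ is smooth with mean zero and $\|\nabla\theta\|_\infty\leq1$. The next estimate gains a factor $\sqrt r$. It allows a part $W$ of the stream function to be measured in $L^p$ with $p<2$, because $\theta$ varies by at most one along a trajectory, however long the trajectory is.

\begin{lemma}\label{lem:scale}
Let $0<r\leq1$ and $1\leq p\leq2$. If a loop $\zeta$ has stream function $U_t+W_t$, with $U$ and $W$ piecewise smooth, then
\[
|\Cal_\theta(R_{6r}\zeta)-\Cal_\theta(\zeta)|\leq C\sqrt r\,\bigg[\Big(\int\|\nabla U_t\|_2\,dt\Big)^2+\Big(\int\|\N_r\nabla W_t\|_p\,dt\Big)^p\bigg].
\]
\end{lemma}

\begin{proof}
Let $\zeta^\varrho=R_\varrho\zeta$, with stream function $h=P_\varrho(U+W)$. As $\zeta^\varrho$ is a loop, \eqref{eq:angle} shows that $\int(\partial_\varrho h)(\zeta_t^\varrho(a))\,dt$ lies in $2\pi\Z$. By continuity it does not depend on $a$. Since $\theta$ has mean zero,
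\begin{equation}\label{eq:flux}
\frac d{d\varrho}\Cal_\theta(\zeta^\varrho)=\iint\big(\theta(\zeta^\varrho_t(a))-\theta(a)\big)\,(\partial_\varrho h)(\zeta_t^\varrho(a))\,dt\,da .
\end{equation}
For $Z\in\{U,W\}$ put
\[
g^Z_t=|\nabla P_\varrho Z_t|+\sqrt r\,|\partial_\varrho P_\varrho Z_t|,\qquad Y_Z(\varrho,a)=\int g^Z_t(\varrho,\zeta^\varrho_t(a))\,dt,
\]
and let $Y=Y_U+Y_W$. The trajectory of $a$ has length at most $Y$, so the first factor in \eqref{eq:flux} is bounded by $\min(Y,1)$. Distinguishing whether $Y_U$ or $Y_W$ is larger, we get $Y\min(Y,1)\leq4(Y_U^2+Y_W^p)$. Therefore
\begin{equation}\label{eq:Y}
|\Cal_\theta(\zeta^{6r})-\Cal_\theta(\zeta)|\leq\frac4{\sqrt r}\int_0^{6r}\!\!\int(Y_U^2+Y_W^p)\,da\,d\varrho .
\end{equation}
By \eqref{eq:jensen}, H\"older's inequality in $\varrho$, and Lemma~\ref{lem:est}\ref{est:local},
\[
\int_0^{6r}\|g^W_t\|_p^p\,d\varrho\leq(6r)^{1-p/2}\int\Big(\int_0^{6r}(\N_rg_t^W)^2\,d\varrho\Big)^{p/2}dx\leq Cr\|\N_r\nabla W_t\|_p^p .
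\]
The maps $\zeta_t^\varrho$ preserve area, so Minkowski's inequality in $t$ gives
\[
\int_0^{6r}\!\!\int Y_W^p\,da\,d\varrho\leq Cr\Big(\int\|\N_r\nabla W_t\|_p\,dt\Big)^p .
\]
The same bound with $p=2$ applies to $U$. Inserting both into \eqref{eq:Y} proves the lemma.
\end{proof}

\subsection{The isoperimetric inequality}

The $H^s$ length does not control the gradients in Lemma~\ref{lem:scale}. We therefore discard a part of the stream function which is small in $L^\infty$. This opens the loop, and Lemma~\ref{lem:hofer} allows us to close it again at a controlled cost.

\begin{theorem}\label{thm:iso}
If $s>-\frac16$, then \eqref{eq:iso} holds for every smooth $\theta$ with mean zero.
\end{theorem}

\begin{proof}
By monotonicity we may assume $\frac56<\sigma<1$. Put
\[
\alpha=\sigma-\tfrac12,\qquad p=4\alpha\in(1,2),\qquad\text{so that}\qquad1+\frac{1-\sigma}\alpha=\frac2p .
\]
Let $\eta$ be a loop of length $\ell>0$. Parametrize it smoothly over $[0,1]$ so that its mean zero stream function satisfies $\|H_t\|_{\dot H^\sigma}\leq2\ell$. Let $\Phi(\varrho)=\Cal_\theta(R_\varrho\eta)$. We claim that for $r=4^{-n}$, $n\geq1$,
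\begin{equation}\label{eq:claim}
|\Phi(8r)-\Phi(2r)|\leq C\sqrt r\,\Lambda^2,\qquad\text{where }\Lambda=\ell\,r^{3(\sigma-1)/2}.
\end{equation}
Here and in Steps 1--4 the constants depend only on $\sigma$.

{\bf Step 1.} We decompose the stream function $P_r^{\eta_t}H_t$ of $R_r\eta$. Apply \eqref{eq:dyadic} to $H_t$ with $\tau_0=r^3$, and tile $\T$ by $1/r$ squares $Q$ of side $\sqrt r$. Then
\[
P_rH=U+\sum_{j\geq1}\sum_Qh_{j,Q},\qquad U=P_r\bar H,\qquad h_{j,Q}=P_re^{\tau_j\Delta}(1_QF_j).
\]
Define smooth positive functions $\mu_Q(t)$ by
\[
\mu_Q^2=\Lambda^2+r^{3\sigma-4}\sum_{j\geq1}\tau_j^{-\sigma}\|F_j\|_{L^2(Q)}^2 .
\]
By \eqref{eq:lp} and Lemma~\ref{lem:est}\ref{est:global}, we have for all $t$
\begin{equation}\label{eq:mu}
\|\nabla U\|_2\leq C\Lambda,\qquad r\sum_Q\mu_Q^2\leq C_1^2\Lambda^2 .
\end{equation}
Let $\omega_Q(x)=e^{-\dist(x,Q)/(2\sqrt r)}$. Then $\sum_Q\omega_Q\leq C$ and $\int\omega_Q\leq Cr$, so that
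\begin{equation}\label{eq:omega}
\Big\|\sum_Qb_Q\omega_Q\Big\|_p^p\leq Cr\sum_Qb_Q^p\qquad\text{for all numbers }b_Q\geq0 .
\end{equation}
Moreover,
\[
\N_r(1_QF_j)\leq Cr^{-1/2}\|F_j\|_{L^2(Q)}\,\omega_Q\leq Cr^{3/2}2^{-j\sigma}\mu_Q\omega_Q .
\]
As $\tau_j=4^{-j}r^3$, Lemma~\ref{lem:est}\ref{est:heat} gives
\begin{equation}\label{eq:atoms}
|h_{j,Q}|\leq Cr\,2^{-j\alpha}\mu_Q\omega_Q,\qquad\N_r\nabla h_{j,Q}\leq C2^{j(1-\sigma)}\mu_Q\omega_Q .
\end{equation}

{\bf Step 2.} We remove the terms of small amplitude. Fix a smooth $\chi\colon\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $\lambda>0$ let
\[
W^\lambda=\sum_{j,Q}\chi\big(2^{-j\alpha}\mu_Q/\lambda\big)\,h_{j,Q}.
\]
Since $H$ is smooth, $h_{j,Q}$ decays faster than any power of $2^{-j}$ in every space $C^m([0,1]\times\T)$. Since $\mu_Q\geq\Lambda$, the $j$-th cutoff equals one for $\lambda\leq2^{-j\alpha-1}\Lambda$, and each of its derivatives grows at most like a power of $2^j$. Hence $W^\lambda$ extends smoothly to $\lambda=0$, with $U+W^0=P_rH$.

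Only the indices with $\lambda\leq2^{-j\alpha}\mu_Q\leq2\lambda$ contribute to $\partial_\lambda W^\lambda$. For each $Q$ there are at most $1+1/\alpha$ of them. By \eqref{eq:atoms},
\begin{equation}\label{eq:dW}
\|\partial_\lambda W^\lambda\|_\infty\leq C_2r .
\end{equation}
Only the indices with $2^{j\alpha}<\mu_Q/\lambda$ contribute to $W^\lambda$. Summing the geometric series in \eqref{eq:atoms} gives $\N_r\nabla W^\lambda\leq C\sum_Q\lambda(\mu_Q/\lambda)^{2/p}\omega_Q$. By \eqref{eq:omega} and \eqref{eq:mu},
\begin{equation}\label{eq:W}
\|\N_r\nabla W^\lambda\|_p\leq C\lambda^{1-2/p}\Lambda^{2/p},\qquad\text{and}\qquad W^\lambda=0\ \text{ for }\lambda\geq C_1\Lambda/\sqrt r .
\end{equation}
With $c_0$ from Lemma~\ref{lem:hofer}, set
\[
\lambda_0=\min\big(c_0/C_2,\ C_1\Lambda/\sqrt r\big).
\]
Whichever value is the minimum, \eqref{eq:W} shows that
\begin{equation}\label{eq:W0}
\|\N_r\nabla W^{\lambda_0}\|_p^p\leq C\Lambda^2 .
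\end{equation}

{\bf Step 3.} We replace $R_r\eta$ by a new loop. For $0\leq\lambda\leq\lambda_0$ let $\xi_t^\lambda$ be the path from $\id$ with stream function $U+W^\lambda$. Then $\xi^0=R_r\eta$, and in particular $\xi^0_1=\id$. By \eqref{eq:mc}, a stream function $k$ of this family in the direction $\lambda$ is given by the transport equation
\[
\partial_tk+\{U+W^\lambda,k\}=\partial_\lambda W^\lambda,\qquad k|_{t=0}=0 .
\]
Thus $|k|\leq C_2r$ by \eqref{eq:dW}. Let $\zeta$ be the loop which first follows $t\mapsto\xi_t^{\lambda_0}$ and then returns to $\id$ along $\lambda\mapsto\xi_1^\lambda$.

Let $0\leq\varrho\leq7r$. By Lemma~\ref{lem:lin}, the family $R_\varrho\xi_t^\lambda$ has the stream functions $\tilde h=P_\varrho(U+W^\lambda)$ and $\tilde k=P_\varrho k$, where now $P_\varrho$ is based at $\xi_t^\lambda$. Multiply \eqref{eq:mc} for this family by $\theta$ and integrate over $x$, $t$ and $\lambda$. This gives
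\[
\Cal_\theta(R_\varrho\zeta)-\Phi(r+\varrho)=\int_0^{\lambda_0}\!\!\int_0^1\!\!\int\theta\{\tilde h,\tilde k\}\,dx\,dt\,d\lambda .
\]
The inner integral equals $-\int\tilde k\{\tilde h,\theta\}$, which is bounded by $\|\tilde k\|_\infty\|\nabla\tilde h\|_1$. By Lemma~\ref{lem:est}, \eqref{eq:jensen}, \eqref{eq:mu} and \eqref{eq:W}, this is at most $Cr(\Lambda+\lambda^{1-2/p}\Lambda^{2/p})$. Since $1<p<2$ and $\lambda_0\leq C_1\Lambda/\sqrt r$, we obtain
\begin{equation}\label{eq:replace}
|\Cal_\theta(R_\varrho\zeta)-\Phi(r+\varrho)|\leq Cr\big(\Lambda\lambda_0+\Lambda^{2/p}\lambda_0^{2-2/p}\big)\leq C(r^{1/2}+r^{1/p})\Lambda^2\leq C\sqrt r\,\Lambda^2 .
\end{equation}

{\bf Step 4.} We apply Lemma~\ref{lem:scale} to the loop $R_r\zeta$. On its first leg the stream function is $P_rU+P_rW^{\lambda_0}$. By Lemma~\ref{lem:est}, \eqref{eq:mu} and \eqref{eq:W0},
\[
\|\nabla P_rU\|_2\leq C\Lambda,\qquad\|\N_r\nabla P_rW^{\lambda_0}\|_p^p\leq C\Lambda^2 .
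\]
On its second leg the stream function is $-P_rk|_{t=1}$, which we count as part of the $L^2$ term. The path $\lambda\mapsto\xi_1^\lambda$ starts at $\id$ and satisfies $\int\|k|_{t=1}\|_\infty\,d\lambda\leq C_2r\lambda_0\leq c_0r$. So Lemma~\ref{lem:hofer} gives
\[
\int_0^{\lambda_0}\|\nabla P_rk|_{t=1}\|_2\,d\lambda\leq C\sqrt r\,\lambda_0\leq C\Lambda .
\]
Lemma~\ref{lem:scale} now yields $|\Cal_\theta(R_{7r}\zeta)-\Cal_\theta(R_r\zeta)|\leq C\sqrt r\,\Lambda^2$. Together with \eqref{eq:replace} for $\varrho=r$ and $\varrho=7r$, this proves \eqref{eq:claim}.

{\bf Step 5.} We sum over the scales. We have $\sqrt r\,\Lambda^2=\ell^2r^{3\sigma-5/2}$, and the exponent is positive because $\sigma>\frac56$. As $\Phi$ is continuous at zero, summing \eqref{eq:claim} over $n\geq1$ gives
\[
|\Cal_\theta(\eta)-\Phi(2)|\leq C\ell^2 .
\]
By \eqref{eq:coarse} with $r=1$, there is $\ell_0>0$ such that $|\Phi(2)|\leq C_\theta\ell^2$ for $\ell\leq\ell_0$. This proves \eqref{eq:iso} for $\ell\leq\ell_0$. For $\ell>\ell_0$ it follows from $|\Cal_\theta(\eta)|\leq\|\theta\|_2\,\ell$.
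\end{proof}

\subsection{The critical order}\label{sec:end}

\begin{proof}[Proof of the Main Theorem]
Let $s_*=\inf\{s>-\frac12:V_s\neq0\}$. By Theorems~\ref{thm:pump} and~\ref{thm:iso}, $-\frac14\leq s_*\leq-\frac16$. The spaces $V_s$ increase with $s$. Hence alternative \ref{alt:all} of Theorem~\ref{thm:criterion} holds for $s>s_*$, and alternative \ref{alt:none} holds for $-\frac12<s<s_*$. The distance is non-degenerate by Theorem~\ref{thm:nondeg}.
\end{proof}

\begin{remark}
The result extends to the identity component of the group of all area preserving diffeomorphisms of $\T$, where a velocity field $c+\nabla^\perp H$ with constant $c$ has squared norm $|c|^2+\|H\|_{\dot H^\sigma}^2$. Each element of this group is uniquely an exact diffeomorphism followed by a translation, and this identifies the group with the Riemannian product $\T\times G$. In part (b) one has to exclude the paths which move only in the factor $\T$.
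\end{remark}

\section{Open problems and conjectures}\label{sec:open}

\subsection{The value of the critical order}

The proof of Theorem~\ref{thm:iso} uses $L^p$ norms above the length scale $\sqrt r$, but only $L^2$ norms below it, because the identity behind Lemma~\ref{lem:est} is quadratic. This appears to overestimate the effect of very thin and fast channels. We expect that the loops of Section~\ref{sec:pump} are optimal.

\begin{conjecture}
The critical order is $s_*=-\frac14$, the midpoint between Euler and SQG.
\end{conjecture}

Theorem~\ref{thm:criterion} also applies at $s=s_*$, but we do not know which alternative holds there.

\subsection{Other surfaces}

The construction in Section~\ref{sec:pump} is local, whereas Section~\ref{sec:mcf} uses the flatness of the torus. Wang's theorem holds on all closed surfaces of constant curvature, which suggests the following.

\begin{conjecture}
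The Main Theorem holds on every closed oriented Riemannian surface, with the same value of $s_*$.
\end{conjecture}

\subsection{Minimizers below the critical order}

For $-\frac12<s<s_*$ the distance between two distinct diffeomorphisms is positive and is not attained by any piecewise smooth path. It is open whether it is attained in the metric completion of $G$, and whether such minimizers would be weak solutions of \eqref{eq:gsqg}.

\end{document}
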